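\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\newcommand{\re}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\C}{\mathcal C}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\begin{document}

\title[Saddle-shaped solutions in every dimension]{Saddle-shaped solutions for the half-Laplacian in every dimension and their Morse index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 35R11, 35J61; Secondary: 35B08, 35B35, 35B40.}
\keywords{Half-Laplacian, saddle-shaped solutions, Lawson cones, Morse index.}

\begin{abstract}
We construct saddle-shaped solutions of $(-\Delta)^{1/2}u=f(u)$ in $\re^n=\re^p\times\re^q$ for all $p,q\geq1$, for every double-well potential, even or not, and with any prescribed value between the wells at the origin. The construction applies to all powers $(-\Delta)^\gamma$ with $0<\gamma\leq1$.

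For the half-Laplacian with nondegenerate wells and $p,q\geq2$, we prove that every saddle solution is asymptotic to the Lawson cone. Its Morse index in $B_R$ grows like $\frac1{2\pi}\sqrt{8-(n-5)^2}\,\log R$ if $4\leq n\leq7$, and stays bounded if $n\geq8$. In every dimension $n\geq8$ some saddle solutions are stable, and in dimension $8$ some are not.
\end{abstract}
\maketitle

\section{Introduction and results}

We study bounded solutions of
\begin{equation}\label{eq}
(-\Delta)^{1/2}u=f(u)\quad\text{in }\re^n,\qquad n\geq2,
\end{equation}
where $-f$ is the derivative of a double-well potential. At large scales the interfaces of \eqref{eq} are governed by the area functional \cite{ABS,SV}, like those of the Allen--Cahn equation $-\Delta u=f(u)$. This link underlies the conjecture of De Giorgi, and it suggests looking for entire solutions modelled on singular minimal cones.

Write $x=(x',x'')\in\re^p\times\re^q$, $n=p+q$, $s=|x'|$ and $t=|x''|$. Saddle-shaped solutions were introduced for $p=q=m$ and odd $f$, as functions $u(s,t)=-u(t,s)$ having the sign of $s-t$. We call them \emph{odd saddle solutions}. Their zero set is the Simons cone $\{s=t\}$.

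For the Allen--Cahn equation they were constructed by Dang, Fife and Peletier \cite{DFP} and by Cabr\'e and Terra \cite{CT}. They are unstable for $2m\leq6$ \cite{Sc,CT,CT2} and stable for $2m\geq8$ \cite{Ca,LWW2}. Lee and Sarnataro \cite{LS} recently proved their minimality in the latter range.

For \eqref{eq}, Cinti \cite{Ci} constructed odd saddle solutions in all even dimensions. Assuming also that $f$ is concave in $(0,1)$, she obtained a monotone one, described the behaviour at infinity, and proved instability in dimensions $4$ and $6$; see \cite{Ci2} for other powers of the Laplacian. Felipe-Navarro and Sanz-Perela \cite{FS} then proved uniqueness, and stability for $2m\geq14$.

All these works rest on the odd reflection across the Simons cone. Here we remove the three restrictions of \cite{Ci}: the parity of $n$, the oddness of $f$, and its concavity. We also replace instability by the exact growth rate of the Morse index.

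Let $f\in C^{1,\alpha}([-1,1])$ with $0<\alpha<1$, and let $G(u)=\int_u^1f$. Our hypotheses are
\begin{gather}
f(\pm1)=0,\qquad G(-1)=0,\qquad G>0\ \text{ in }(-1,1);\label{h1}\\
f'(\pm1)<0.\label{h2}
\end{gather}
All solutions in this paper take values in $[-1,1]$.

\begin{defin}
A solution $u:\re^n\to(-1,1)$ is a \emph{$(p,q)$-saddle solution} if
\begin{enumerate}
\item[(a)] $u$ is a function of $(s,t)$;
\item[(b)] $u_s>0$ for $s>0$, and $u_t<0$ for $t>0$;
\item[(c)] $u\to1$ as $s\to\infty$ for each $t$, and $u\to-1$ as $t\to\infty$ for each $s$.
\end{enumerate}
\end{defin}

The existence result holds for all powers of the Laplacian and does not need \eqref{h2}.

\begin{teo}\label{existence}
Let $0<\gamma\leq1$ and $\alpha>1-2\gamma$, and let $f$ satisfy \eqref{h1}. For all $p,q\geq1$ and every $c\in(-1,1)$, the equation $(-\Delta)^\gamma u=f(u)$ has a $(p,q)$-saddle solution with $u(0)=c$.

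If $p=q$, $f$ is odd and $c=0$, it can be chosen to be an odd saddle solution.
\end{teo}

For the classical equation, related families were known. There are four-ended solutions in $\re^2$ \cite{KLP} and two-ended solutions in $\re^3$ \cite{GLW}. For $n\geq8$, Pacard and Wei \cite{PW} constructed stable solutions near large dilations of minimal hypersurfaces asymptotic to a cone, and Liu, Wang and Wei \cite{LWW} obtained minimizers; see also \cite{AKR}. Our proof is not perturbative and uses no minimal surface. We add two forcing terms which preserve the monotonicity (b), and treat their position as an unknown in a fixed point problem.

From now on we consider \eqref{eq} under \eqref{h1} and \eqref{h2}. Cabr\'e and Sol\`a-Morales \cite{CSM} proved that it has exactly one solution $u_0$ in $\re$ with $u_0'>0$, $u_0(0)=0$ and $u_0(\pm\infty)=\pm1$, called the \emph{layer}. No symmetry now locates the zero set of a saddle solution. The next theorem shows that it is nevertheless asymptotic to the Lawson cone
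$$\C_{p,q}=\{(q-1)s^2=(p-1)t^2\}.$$

\begin{teo}\label{asym}
Let $p,q\geq2$ and let $u$ be any $(p,q)$-saddle solution of \eqref{eq}. Outside a ball its zero set is a graph $s=g_0(t)$, and $g_0'(t)\to\sqrt{(p-1)/(q-1)}$ as $t\to\infty$. If $d$ is the signed distance to the zero set, positive where $u>0$, then
$$|u-u_0(d)|+\left|(u_s,u_t)-u_0'(d)\frac{(\sqrt{q-1},-\sqrt{p-1})}{\sqrt{n-2}}\right|\longrightarrow0\quad\text{as }|x|\to\infty.$$
\end{teo}

The harmonic extension $v(x,\lambda)$ of a solution $u$ to $\re^{n+1}_+$ satisfies $-v_\lambda=f(u)$ on $\{\lambda=0\}$. The second variation of the energy is
$$Q_u(\xi)=\int_{\re^{n+1}_+}|\nabla\xi|^2-\int_{\re^n}f'(u)\,\xi(x,0)^2\,dx,$$
for Lipschitz functions $\xi$ with compact support in $\overline{\re^{n+1}_+}$. We call $u$ \emph{stable} if $Q_u\geq0$. The \emph{index} of a quadratic form is the supremum of the dimensions of the subspaces on which it is negative definite. The \emph{Morse index} of $u$ is the index of $Q_u$. We write $\ind(u,B_R)$ for the index of $Q_u$ on functions whose trace is supported in $B_R$.

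\begin{teo}\label{index}
Let $u$ be any $(p,q)$-saddle solution of \eqref{eq}.
\begin{enumerate}
\item[(a)] If $n\leq7$, then $u$ is unstable.
\item[(b)] If $p,q\geq2$ and $n\leq7$, then
$$\lim_{R\to\infty}\frac{\ind(u,B_R)}{\log R}=\frac{\sqrt{8-(n-5)^2}}{2\pi}.$$
\item[(c)] If $p,q\geq2$ and $n\geq8$, then $u$ has finite Morse index.
\end{enumerate}
\end{teo}

For $f(u)=u-u^3$, part (a) also follows from the recent classification of stable solutions in $\re^7$ by Gui, Jin, Li, Xie, Yang and Zhao \cite{GJ}. That result does not estimate the index. Parts (b) and (c) come from a formula valid for any regular cone, without symmetry (Theorem \ref{cones}). For the solutions considered in \cite[Theorem 1.7]{Ci} we obtain the following.

\begin{cor}\label{simons}
Assume in addition that $f$ is odd and is concave in $(0,1)$, and let $p=q=m$.

If $2m=4$ or $6$, every solution of \eqref{eq} having the sign of $s-t$, symmetric or not, satisfies
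$$\ind(u,B_R)\geq\Big(\frac{\sqrt7}{2\pi}+o(1)\Big)\log R,$$
with equality for odd saddle solutions. In all other even dimensions, including $2m=2$, odd saddle solutions have finite Morse index.
\end{cor}

The cone $\C_{p,q}$ is stable whenever $n\geq8$, so one may expect all saddle solutions to be stable in that range. Our last result shows that this is false, and also that the bound $n\leq7$ in Theorem \ref{index}(a) is optimal for every $f$.

\begin{teo}\label{stable}
Let $p,q\geq2$ and $n\geq8$.
\begin{enumerate}
\item[(a)] If $\{p,q\}\neq\{2,6\}$, there is $c_0<1$ such that every $(p,q)$-saddle solution of \eqref{eq} with $|u(0)|>c_0$ is stable.
\item[(b)] If $\{p,q\}=\{2,6\}$, then for at least one of the two wells $\pm1$, every $(p,q)$-saddle solution with $u(0)$ close enough to that well is unstable.
\end{enumerate}
\end{teo}

Part (a) is a counterpart for the half-Laplacian of the theorem of Pacard and Wei \cite{PW}. We do not prove that $u(0)$ determines $u$. Nor do we decide stability for intermediate values of $u(0)$ when $n\geq8$. In particular, for the odd solution in dimensions $8$, $10$ and $12$ we only obtain finite index.

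The proofs compare $Q_u$ with the Jacobi form of the interface. For the Allen--Cahn equation, lower bounds for the index of this kind are due to Le \cite{Le} and Gaspar \cite{Ga}, and upper bounds to Chodosh and Mantoulidis \cite{CM}. For \eqref{eq} the energy of a layer is spread evenly over all dyadic distances from the interface. We deal with this through two-sided bounds on $\nabla_xv$ and a weighted Poincar\'e inequality, which require only $C^1$ convergence of the interface. The logarithmic count itself is the one familiar for inverse-square potentials \cite{KS}.

The plan of the paper is the following.
\begin{itemize}
\item Section 2 contains the proof of Theorem \ref{existence}.
\item Section 3 gives maximum principles and estimates near an interface.
\item Section 4 describes saddle solutions at large scales and proves Theorem \ref{asym}.
\item Section 5 compares the two second variations.
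\item Section 6 proves Theorem \ref{index} and Corollary \ref{simons}.
\item Section 7 proves Theorem \ref{stable}.
\end{itemize}

\section{Existence of saddle solutions in $\re^p\times\re^q$}

In this section $0<\gamma\leq1$ and only \eqref{h1} is assumed. Put $K=1+\max|f'|$. The substitution
\begin{equation}\label{swap}
u(s,t)\mapsto-u(t,s),\qquad f(u)\mapsto-f(-u),\qquad(p,q)\mapsto(q,p)
\end{equation}
preserves our hypotheses and the class of saddle solutions.

We use some standard facts. Solutions of the equations below are uniformly bounded in $C^{2,\alpha'}(\re^n)$ for some $\alpha'>0$; see \cite[Propositions 2.8 and 2.9]{Sil} and \cite[Lemma 4.4]{CS}. Hence we may pass to limits of translates. A limit which is independent of some variables solves the equation in the remaining ones. If $w\in C^{2,\alpha'}(\re^n)$, then $\limsup(-\Delta)^\gamma w\leq0$ along every minimizing sequence of $w$.

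Write $\delta^2_yw=2w-w(\cdot+y)-w(\cdot-y)$. For $\gamma<1$ and $\gamma=1$ respectively,
\begin{equation}\label{second}
(-\Delta)^\gamma w=c_{n,\gamma}\int_{\re^n}\frac{\delta^2_yw}{|y|^{n+2\gamma}}\,dy,\qquad
-\Delta w=h^{-2}\sum_i\delta^2_{he_i}w+O(h^{\alpha'}).
\end{equation}
The next lemma is a variant of the Hamiltonian inequality for radial solutions in \cite{CS}.

\begin{lem}\label{radial}
Let $k\geq1$ and let $w\in C^{2,\alpha'}(\re^k)$ be radial and nondecreasing, with $|w|\leq1$ and $w(\infty)=1$. If $(-\Delta)^\gamma w\geq f(w)$, then $w\equiv1$. Likewise, a radial nonincreasing subsolution with limit $-1$ is identically $-1$.
\end{lem}

\begin{proof}
Let $\tilde w(\tau)=w(\max\{\tau,0\})$. Then $w(x)\geq\tilde w(x_1)$, with equality on the positive $x_1$-axis. For every $y$, therefore,
\begin{align*}
\int_0^\infty w'(\tau)\,\delta^2_yw(\tau e_1)\,d\tau&\leq\int_\re\tilde w'\,\delta^2_{y_1}\tilde w\,d\tau\\
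&=\Big[\tilde w(\tau)^2-\tilde w(\tau)\tilde w(\tau+y_1)\Big]_{-\infty}^{\infty}=0.
\end{align*}
By \eqref{second}, $G(w(0))=\int_0^\infty f(w)w'\leq0$. Thus $w(0)=\pm1$, and the value $-1$ is excluded by the strong maximum principle. The second statement follows by changing signs.
\end{proof}

We shall also use that
\begin{equation}\label{const}
|w|\leq1,\quad(-\Delta)^\gamma w=f(w)+K(1-w)\ \text{ in }\re^n\quad\Longrightarrow\quad w\equiv1.
\end{equation}
Indeed $(-\Delta)^\gamma w\geq1-w$, and it suffices to evaluate this along a minimizing sequence.

\begin{proof}[Proof of Theorem \ref{existence}]
\emph{Step 1: a fixed point problem.} Let $\mathcal M$ be the set of continuous functions $w(s,t)$ with values in $[-1,1]$ which are nondecreasing in $s$ and nonincreasing in $t$. It is convex, and closed under locally uniform convergence.

Convolution with a Gaussian preserves radial monotonicity in $\re^p$ and in $\re^q$. Since Gaussians factorize, it preserves $\mathcal M$. By subordination, $3K(3K+(-\Delta)^\gamma)^{-1}$ is convolution with a probability density $P$ which is an average of Gaussians. So $P$ is strictly radially decreasing, and $P*\mathcal M$ is an equicontinuous subset of $\mathcal M$.

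Fix a smooth nondecreasing function $\chi$ with $\chi=0$ on $(-\infty,0]$ and $\chi=K$ on $[1,\infty)$. Let $\chi_a(s)=\chi(\sqrt{1+s^2}-a)$. For $R>0$ and $a\in[0,R]$ put
$$F_a(x,w)=f(w)+\chi_a(s)(1-w)-\chi_{R-a}(t)(1+w).$$
For $|w|\leq1$, the function $w+F_a(x,w)/(3K)$ is nondecreasing in $w$ and $s$, nonincreasing in $t$, and takes values in $[-1,1]$. Let $\Pi$ be the nearest point projection of $\re$ onto $[0,R]$. Then
$$(w,a)\longmapsto\Big(P*\Big(w+\frac{F_a(\cdot,w)}{3K}\Big),\ \Pi\big(a+w(0)-c\big)\Big)$$
is a continuous map of $\mathcal M\times[0,R]$ into itself, with relatively compact image. By the Schauder--Tychonoff theorem it has a fixed point $(u_R,a_R)$. This means that
$$(-\Delta)^\gamma u_R=F_{a_R}(x,u_R),$$
that $u_R(0)\leq c$ if $a_R<R$, and that $u_R(0)\geq c$ if $a_R>0$.

\emph{Step 2: both $a_R$ and $R-a_R$ tend to infinity.} Suppose that $a_R\to a<\infty$ along a sequence $R\to\infty$. A subsequence of $u_R$ converges to some $u\in\mathcal M$ with $u(0)\leq c$. The function $w(s)=\lim_{t\to\infty}u(s,t)$ solves
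$$(-\Delta)^\gamma w=f(w)+\chi_a(s)(1-w)\quad\text{in }\re^p.$$
By \eqref{const}, $w(\infty)=1$. Lemma \ref{radial} gives $w\equiv1$, which contradicts $w(0)\leq c$. The argument for $R-a_R$ is symmetric.

Hence $u_R(0)=c$ for large $R$. Along a sequence, $u_R$ converges to a solution $u\in\mathcal M$ of $(-\Delta)^\gamma u=f(u)$ with $u(0)=c$.

\emph{Step 3: the limits at infinity.} The function $w(t)=\lim_{s\to\infty}u(s,t)$ is a radial nonincreasing solution in $\re^q$ with $w(0)\geq c$. By Lemma \ref{radial}, $\ell=w(\infty)>-1$. We prove that $G(\ell)\leq0$. This gives $\ell=1$ and $w\equiv1$, and the other limit in (c) follows by \eqref{swap}.

By a diagonal argument, choose points $x_k=s_ke_1+t_ke_{p+1}$ with $s_k,t_k>0$, and then $R_k\to\infty$, such that
$$U_k:=u_{R_k}(x_k+\cdot)\to\ell\ \text{ locally uniformly},\qquad R_k-a_{R_k}-t_k\to\infty.$$
With $L_k=a_{R_k}+k$, \eqref{const} shows that $U_k(L_ke_1+\cdot)\to1$ locally uniformly.

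Let $B'\subset\re^{n-1}$ be the ball of radius $T$ about the origin, and let $Z_k=(0,L_k)\times B'$. For large $k$ we have $\partial_1U_k\geq0$ and $(-\Delta)^\gamma U_k\geq f(U_k)$ in $Z_k$. Hence
\begin{equation}\label{force}
G(\ell)\leq\liminf_{k\to\infty}\frac1{|B'|}\int_{Z_k}\partial_1U_k\,(-\Delta)^\gamma U_k.
\end{equation}
Let $I_k(y)=|B'|^{-1}\int_{Z_k}\partial_1U_k\,\delta^2_yU_k$. The total variation of $U_k$ on any line parallel to $e_1$ is at most $4$, so $|I_k(y)|\leq C\min\{1,|y|^2\}$. With $W=U_k(\cdot+y)-U_k$, a change of variables gives
$$|B'|\,I_k(y)=\int_{Z_k}W\partial_1W+\Big(\int_{Z_k-y}-\int_{Z_k}\Big)W\,\partial_1U_k(\cdot+y).$$
At bounded distance from the two ends of $Z_k$ we have $W\to0$. Thus the first integral tends to zero, and so does the part of the second term near the ends. Writing $y=(y_1,\bar y)$, the remaining part is at most $8|B'\triangle(B'-\bar y)|$. Consequently $\limsup_k|I_k(y)|\leq C|y|/T$.

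If $\gamma<1$, then \eqref{second}, \eqref{force} and Fatou's lemma give
$$G(\ell)\leq C\int_{\re^n}\min\{1,|y|^2,|y|/T\}\,|y|^{-n-2\gamma}\,dy,$$
which tends to zero as $T\to\infty$. If $\gamma=1$, they give $G(\ell)\leq C/(hT)+Ch^{\alpha'}$ for all $h$ and $T$. In both cases $G(\ell)\leq0$.

\emph{Step 4: conclusion.} The strong maximum principle gives $|u|<1$. Moreover
$$\partial_1u=P*\big[(1+f'(u)/(3K))\,\partial_1u\big].$$
The bracket is odd in $x_1$, nonnegative for $x_1>0$, and not identically zero. Since $P$ is strictly radially decreasing, $\partial_1u>0$ for $x_1>0$. Thus $u_s>0$ for $s>0$, and similarly $u_t<0$ for $t>0$.

If $p=q$, $f$ is odd and $c=0$, we fix $a=R/2$ and find the fixed point among the functions $w\in\mathcal M$ with $w(s,t)=-w(t,s)$. Steps 3 and 4 are unchanged.
\end{proof}

\section{Maximum principles and estimates near an interface}

In the rest of the paper $\gamma=1/2$, and \eqref{h1} and \eqref{h2} hold. Fix $b>0$ and intervals $I_\pm$, neighbourhoods of $\pm1$ in $[-1,1]$, on which $f'\leq-b$. The extension $v$ of a solution is $C^2$ up to $\{\lambda=0\}$ and satisfies (see \cite{CSM})
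\begin{equation}\label{grad}
|\nabla v|\leq\frac C{1+\lambda}.
\end{equation}

Our first lemma is proved by the sliding method, as in the proof of Gibbons' conjecture in \cite{BHM}.

\begin{lem}\label{sliding}
Let $h:\re^{n-1}\to\re$ satisfy $|h(y)-h(y')|\leq\delta|y-y'|+C_\delta$ for every $\delta>0$, and let $z(x)=x_1-h(x_2,\dots,x_n)$. If a solution $w$ of \eqref{eq} tends to $\pm1$ uniformly as $z\to\pm\infty$, then $w$ is a translate of $u_0(x_1)$.
\end{lem}

\begin{proof}
Choose $L$ such that $w\in I_\pm$ where $\pm z\geq L$. Fix a unit vector $e$ with $e\cdot e_1>0$, and let $w_\tau=w(\cdot+\tau e)$ for $\tau\geq0$. Note that $z(x+\tau e)-z(x)\geq c\tau-C$ for some $c>0$.

If $\inf(w_\tau-w)<0$, there is a point $x$ with
\begin{equation}\label{strip}
w_\tau(x)<w(x),\qquad z(x)>-L,\qquad z(x+\tau e)<L.
\end{equation}
Otherwise, wherever $w_\tau<w$, both values would lie in the same interval $I_\pm$. At such points $(-\Delta)^{1/2}(w_\tau-w)\geq b(w-w_\tau)$, which is impossible along a minimizing sequence.

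It follows that $w_\tau\geq w$ for large $\tau$. Let $\tau_*\geq0$ be the least number such that this holds for all $\tau\geq\tau_*$. If $\tau_*>0$, there are $\tau_k\uparrow\tau_*$ and points $x_k$ satisfying \eqref{strip}, and $z(x_k)$ is bounded. A limit $\tilde w$ of $w(x_k+\cdot)$ satisfies $\tilde w_{\tau_*}\geq\tilde w$, with equality at the origin. By the strong maximum principle $\tilde w_{\tau_*}\equiv\tilde w$. This contradicts $\tilde w(\tau e)\to\pm1$ as $\tau\to\pm\infty$.

Thus $\partial_ew\geq0$ whenever $e\cdot e_1>0$. So $w$ is a monotone function of $x_1$, and we conclude by the uniqueness of the layer.
\end{proof}

\begin{lem}\label{robin}
Let $a,M>0$, and let $w$ be harmonic in $B_r(x_0)\times(0,r)$ and $C^1$ up to the base. Assume that $w\leq M/\lambda$, and that $aw_\lambda\geq w$ at the points of the base where $w>0$. Then
$$w(x_0,\lambda)\leq C_nM\,\frac{a+\lambda}{r^2}\qquad\text{for }0\leq\lambda<r.$$
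\end{lem}

\begin{proof}
The even reflection of $w^+$ is subharmonic and bounded by $M/|\lambda|$. The local maximum principle with exponent $1/2$ \cite[Theorem 4.1]{HL} gives $w\leq C_1M/r$ in $Z=B_{r/2}(x_0)\times(0,r/2)$. The harmonic function
$$W=4C_1Mr^{-3}\big(|x-x_0|^2-n\lambda^2+(n+1)r(\lambda+a)\big)$$
is at least $C_1M/r$ on the top and the side of $Z$. On the base it satisfies $0<aW_\lambda\leq W$. A positive maximum of $w-W$ would be attained on the base, where $a(w-W)_\lambda\geq w-W>0$, which is impossible. Hence $w\leq W$ in $Z$. For $\lambda\geq r/2$ the estimate follows from $w\leq M/\lambda$.
\end{proof}

We now consider solutions $u_\e$ of $\e(-\Delta)^{1/2}u_\e=f(u_\e)$ in $\re^n$, along a sequence $\e\to0$, and their extensions $v_\e$. These are solutions of \eqref{eq} viewed at the scale $1/\e$.

\begin{defin}\label{single}
Let $E\subset U\subset\re^n$ be open sets, where $E$ has nonempty $C^1$ boundary $\Sigma$ in $U$, with inner normal $\nu$. We say that $u_\e$ has a \emph{single interface converging to $\Sigma$ in $U$} if there are open sets $E_\e$ with the following properties.
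\begin{enumerate}
\item[(a)] $E_\e\to E$ in $C^1_{loc}(U)$. That is, near a point of $\Sigma$ the sets are epigraphs of functions converging in $C^1$, and near any other point of $U$ they coincide with $E$ for small $\e$.
\item[(b)] Let $d_\e$ be the signed distance to $\Sigma_\e=\partial E_\e\cap U$, positive in $E_\e$. If, along a subsequence, $x_\e$ stays in a compact subset of $U$ and $d_\e(x_\e)/\e\to\pm\infty$, then $u_\e(x_\e)\to\pm1$.
\end{enumerate}
\end{defin}

In this situation we write
$$D=\e+|d_\e(x)|+\lambda,\qquad\ell_\e=\frac2\pi\log\frac1\e.$$

\begin{lem}\label{bounds}
Let $u_\e$ have a single interface converging to $\Sigma$ in $U$. For small $\e$, and with constants independent of $\e$, the following hold.
\begin{enumerate}
\item[(a)] On compact subsets of $U\times[0,\infty)$,
$$|\nabla_xv_\e|\leq C\frac{\e+\lambda}{D^2},\qquad|\partial_\lambda v_\e|\leq\frac CD,\qquad1-|u_\e|\leq\frac{C\e}{\e+|d_\e|}.$$
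\item[(b)] If $x_0\in\Sigma$ and $e\cdot\nu(x_0)>0$, then $\partial_ev_\e\geq c(\e+\lambda)/D^2$ in a fixed neighbourhood of $(x_0,0)$, with $c>0$.
\item[(c)] At points $(x,\lambda)$ depending on $\e$ with $x\to x_0\in\Sigma$, $\e\ll\lambda\ll1$ and $|d_\e(x)|\leq C\lambda$,
$$\nabla v_\e=\frac2\pi\,\frac{(\lambda\nu(x_0),-d_\e)}{d_\e^2+\lambda^2}+o(1/\lambda).$$
\end{enumerate}
\end{lem}

\begin{proof}
We work in a compact subset of $U$, and fix $L$ so large that $u_\e\in I_\pm$ where $\pm d_\e\geq L\e$.

(a) Let $r=\min\{|d_\e(x)|/2,r_0\}$, with $r_0$ small and fixed. If $|d_\e(x)|\leq2L\e$ or $\lambda\geq r$, the estimates follow from \eqref{grad}. Otherwise suppose, say, that $d_\e(x)>0$, and use Lemma \ref{robin} in $B_r(x)\times(0,r)$ with $a=\e/b$.

Applied to $\pm\partial_iv_\e$ with $M=C$, it gives the first estimate. Applied to $1-v_\e$ with $M=2r$, it gives the third. The third estimate shows that $|\partial_\lambda v_\e|=|f(u_\e)|/\e\leq C/r$ on the base. The lemma applied to $\pm\partial_\lambda v_\e-C/r$ then gives the second.

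(b) Choose $r$ so small that $\Sigma$ is a graph in $\overline B_{3r}(x_0)$ and $e\cdot\nu>0$ on it. Suppose that $y_\e\in\Sigma_\e$ and $y_\e\to y$ in this ball. By Lemma \ref{sliding}, every limit of $u_\e(y_\e+\e x)$ is a translate of $u_0(x\cdot\nu(y))$. Hence
\begin{equation}\label{core}
\partial_eu_\e\geq c/\e\quad\text{in }B_{2r}(x_0)\cap\{|d_\e|\leq L\e\}.
\end{equation}
Let $\kappa=\e/(2K)$ and consider the harmonic function
$$\Theta(x,\lambda)=\int_{\Sigma_\e\cap B_r(x_0)}\frac{\lambda+\kappa}{(|x-y|^2+(\lambda+\kappa)^2)^{(n+1)/2}}\,d\mathcal H^{n-1}(y).$$
Since $\Sigma_\e$ is a Lipschitz graph, $\Theta\leq C/(\e+\lambda)$ everywhere, and $\Theta\geq c(\e+\lambda)/D^2$ in $B_{r/4}(x_0)\times[0,r]$.

At $\lambda=0$ the logarithmic $\lambda$-derivative of the integrand is $1/\kappa-(n+1)\kappa/(|x-y|^2+\kappa^2)$. So, if $L$ was chosen large, $\e\Theta_\lambda\geq K\Theta$ on $\{\lambda=0,\ |d_\e|\geq L\e\}$.

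Let $w=c_1\Theta-\partial_ev_\e$. If $c_1>0$ is small, then $w(\cdot,0)\leq0$ on the set in \eqref{core}. At the points of $B_{2r}(x_0)\times\{0\}$ where $w>0$ we therefore have
$$\e w_\lambda\geq c_1K\Theta+f'(u_\e)\partial_eu_\e\geq-f'(u_\e)w\geq bw.$$
Lemma \ref{robin} gives $\partial_ev_\e\geq(\e+\lambda)(cD^{-2}-Cr^{-2})$ in $B_{r/4}(x_0)\times[0,r)$. This proves (b) where $D$ is small.

(c) Rescaled about $x$ at the scale $\lambda$, and translated in the normal direction, the functions $u_\e$ converge boundedly and almost everywhere to the sign of $X\cdot\nu(x_0)$. By the Poisson formula their extensions converge in $C^1_{loc}(\re^{n+1}_+)$ to $\frac2\pi\arctan(X\cdot\nu(x_0)/X_{n+1})$.
\end{proof}

\begin{prop}\label{minimal}
Let $u_\e$ have a single interface converging to $\Sigma$ in $U$. Then, as measures on $U\times[0,\infty)$ and for $1\leq i,j\leq n$,
\begin{equation}\label{measures}
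\ell_\e^{-1}\partial_iv_\e\,\partial_jv_\e\rightharpoonup\nu_i\nu_j\mathcal H^{n-1}|_\Sigma,\qquad
\ell_\e^{-1}(\partial_\lambda v_\e)^2\rightharpoonup\mathcal H^{n-1}|_\Sigma.
\end{equation}
Moreover, $\Sigma$ is a smooth minimal hypersurface.
\end{prop}

\begin{proof}
Away from $\Sigma\times\{0\}$ the gradients are bounded. Near a point of $\Sigma$, write $E_\e=\{x_n>h_\e(\bar x)\}$ and put $z=\nu_n(\bar x)(x_n-h_\e(\bar x))$. Then $dx=d\mathcal H^{n-1}|_\Sigma\,dz$.

Let $(z,\lambda)=r(\cos\omega,\sin\omega)$. The region $r\leq\e$ carries bounded energy. Elsewhere put $r=\e^\tau$ with $0<\tau<1$, so that $\ell_\e^{-1}dz\,d\lambda=\frac\pi2r^2\,d\tau\,d\omega$. By Lemma \ref{bounds}, $r\nabla v_\e$ is bounded, and for fixed $(\bar x,\tau,\omega)$ it converges to $\frac2\pi(\nu\sin\omega,-\cos\omega)$. Dominated convergence gives \eqref{measures}.

Let $X\in C^1_c(U;\re^n)$, and let $\zeta(\lambda)$ be a cut-off function equal to $1$ near $0$. Multiplying $\Delta v_\e=0$ by $\zeta X\cdot\nabla_xv_\e$, we get
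\begin{multline*}
\int\zeta\Big(\frac12|\nabla v_\e|^2\dv X-\partial_iX_j\,\partial_iv_\e\,\partial_jv_\e\Big)\\
=\int\zeta'\,\partial_\lambda v_\e\,X\cdot\nabla_xv_\e-\frac1\e\int_{\re^n}G(u_\e)\dv X.
\end{multline*}
The right-hand side is bounded, because $G(u_\e)\leq C\e^2/(\e+|d_\e|)^2$. Dividing by $\ell_\e$ and using \eqref{measures}, we obtain $\int_\Sigma\dv_\Sigma X=0$. A $C^1$ weak solution of the minimal surface equation is smooth.
\end{proof}

\section{Asymptotic behaviour of saddle solutions}

In this section $p,q\geq2$. Fix $\mu\in(0,1)$ such that $f>0$ on $[\mu,1)$, and let $\mathcal S$ be the set of $(p,q)$-saddle solutions with $u(0)<\mu$. Any given saddle solution belongs to $\mathcal S$ if $\mu$ is close to $1$.

For $u\in\mathcal S$, the level set $\{u=\mu\}$ is generated by a $C^2$ curve
$$\Gamma=\{(g(t),t):t\geq0\},$$
where $g>0$ is increasing and unbounded. Our estimates will be uniform in $\mathcal S$.

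\begin{lem}\label{flat}
Let $u_k\in\mathcal S$ and $P_k=(s_k,t_k)\in\Gamma_k$, with $r_k=\min\{s_k,t_k\}\to\infty$. Then a subsequence of $u_k(P_k+X)$ converges in $C^2_{loc}(\re^2)$ to a translate of $u_0(\nu\cdot X)$, where $|\nu|=1$ and $\nu_1\geq0\geq\nu_2$.
\end{lem}

\begin{proof}
A limit $w$ solves \eqref{eq} in $\re^2$, with $\partial_1w\geq0\geq\partial_2w$. It is not constant, since $f(w(0))=f(\mu)\neq0$. By the strong maximum principle, $\partial_1w-\partial_2w>0$.

By \cite{CSM}, a bounded solution in $\re^2$ with a positive directional derivative is one-dimensional, and the two limits of an increasing solution in $\re$ are zeros of $f$ at which $G$ takes the same value. The upper limit is $1$, by the choice of $\mu$. By \eqref{h1} the lower one is $-1$.
\end{proof}

Lemma \ref{flat} and the monotonicity of $u$ have the following consequence. For every $\delta>0$ there are $L$ and $r_0>L$ such that, if $u\in\mathcal S$ and $\min\{\tau,g(\tau)\}\geq r_0$, then
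\begin{equation}\label{phases}
\begin{aligned}
u(s,t)&>1-\delta&&\text{for }s\geq g(\tau)+L,\ t\leq\tau-L,\\
u(s,t)&<-1+\delta&&\text{for }s\leq g(\tau)-L,\ t\geq\tau+L.
\end{aligned}
\end{equation}

Next we control the turning of $\Gamma$. Let $\nu_k$ be the unit normal to $\Gamma_k$ in the direction of $\nabla u_k$.

\begin{lem}\label{holder}
In the setting of Lemma \ref{flat}, uniformly for $P,P'\in\Gamma_k\cap B_{r_k/10}(P_k)$,
$$|\nu_k(P)-\nu_k(P')|\leq C\big(|P-P'|/r_k\big)^{1/2}+o(1).$$
\end{lem}

\begin{proof}
We write $v$ and $r$ for $v_k$ and $r_k$. For $s,t>0$ the Poisson formula gives $v_s>0>v_t$. We have
\begin{equation}\label{vs}
\Delta v_s=\frac{p-1}{s^2}\,v_s,\qquad\Delta v_t=\frac{q-1}{t^2}\,v_t,
\end{equation}
and both functions satisfy the linearized boundary condition. Let $\psi=v_s-v_t$ and $\sigma=v_s/\psi\in(0,1)$. Then
$$\dv(\psi^2\nabla\sigma)=-v_sv_t\Big(\frac{p-1}{s^2}-\frac{q-1}{t^2}\Big),\qquad\sigma_\lambda=0\ \text{ on }\{\lambda=0\}.$$
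Test this equation with $\sigma\zeta^2$, where $\zeta(s,t,\lambda)$ is a cut-off function at scale $r$. On $B_{r/2}(P_k)$ the volume factor $s^{p-1}t^{q-1}$ is comparable to a constant. With respect to $ds\,dt\,d\lambda$ we therefore get
\begin{equation}\label{cacc}
\int_{B_{r/4}(P_k)\times(0,r/2)}\psi^2|\nabla\sigma|^2\leq\frac C{r^2}\int_{B_{r/2}(P_k)\times(0,r)}\psi^2\leq\frac{C\log r}r.
\end{equation}
The last step uses \eqref{grad} and the bound $\int_{B_{r/2}(P_k)}\psi\,ds\,dt\leq Cr$, which follows from monotonicity.

For dyadic $h\in[1,\sqrt r]$ let $W(P,h)=B_{2h}(P)\times(h,4h)$. We claim that $\psi\geq c/h$ in $W(P,h)$ for large $k$. If not, we rescale about $P$ at the scale $h$ and pass to a limit. We obtain a bounded harmonic function $V$ in $\re^3_+$ such that $\partial_1V-\partial_2V\geq0$ vanishes at an interior point, and hence everywhere. But by \eqref{phases}, the boundary values of $V$ are at least $1/2$ on a quadrant $\{X_1>L,\ X_2<-L\}$, and at most $-1/2$ on the opposite quadrant. This contradiction proves the claim.

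Let $m(P,h)$ be the mean of $\sigma$ on $W(P,h)$. By the claim and the Poincar\'e inequality,
\begin{equation}\label{cube}
h^{-3}\int_{W(P,h)}|\sigma-m(P,h)|^2\leq Ch\int_{W(P,h)}\psi^2|\nabla\sigma|^2.
\end{equation}
Comparing the overlapping sets $W(P,h/2)$ and $W(P,h)$, and summing over the scales, we find
$$|m(P,1)-m(P,h)|\leq C(hr^{-1}\log r)^{1/2}=o(1).$$

By \eqref{cacc}, for some dyadic $h\in[1,\sqrt r]$ the slab $h<\lambda<4h$ contributes at most $C/r$ to the left-hand side of \eqref{cacc}. Since $\Gamma_k$ is a monotone curve, we can join $P$ to $P'$ by at most $C(1+|P-P'|/h)$ points of $\Gamma_k$, consecutive ones at distance at most $h$, whose sets $W(\cdot,h)$ have bounded overlap. By \eqref{cube} and the Cauchy--Schwarz inequality,
$$|m(P,h)-m(P',h)|^2\leq C(h+|P-P'|)/r.$$

Finally, $m(P,1)-\sigma(P,0)\to0$ uniformly by Lemma \ref{flat}, because $\sigma$ is constant for a one-dimensional solution. Since $\nu_k(P)$ is the direction of $(\sigma,\sigma-1)$ at $(P,0)$, the lemma follows.
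\end{proof}

We shall use these lemmas in the following way. View the curves $\Gamma_k$ at scales $R_k\to\infty$, possibly after translating them along one axis. They are $1$-Lipschitz graphs over the diagonal, so a subsequence converges to a monotone curve. Near any limit point off the axes, the convergence is $C^1$ by Lemma \ref{holder}, and the rescaled solutions have a single interface by \eqref{phases}. By Proposition \ref{minimal}, \emph{off the axes the limit curve generates a minimal hypersurface.}

\begin{lem}\label{axes}
For every $\delta>0$ there is $\Lambda_\delta\geq2$ such that, for every $u\in\mathcal S$,
\begin{align*}
g'(t)&\leq\delta&&\text{if }t\geq\Lambda_\delta\text{ and }g(t)\geq\Lambda_\delta t,\\
g'(t)&\geq1/\delta&&\text{if }g(t)\geq\Lambda_\delta\text{ and }t\geq\Lambda_\delta g(t).
\end{align*}
\end{lem}

\begin{proof}
Let $t_k\to\infty$ and $g_k(t_k)/t_k\to\infty$. Rescale about $(g_k(t_k),0)$ at the scale $t_k$. We obtain a curve $(s(l),t(l))$, parametrized by arclength, which passes through $(0,1)$ at $l=0$ and has $s',t'\geq0$. It continues backwards for as long as $t>0$. The limit hypersurface is $\{x_1=s(l),\ |x''|=t(l)\}$, and its minimality reads
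$$t^{q-1}s'=a,\qquad t''=(q-1)(s')^2/t,$$
for a constant $a\geq0$.

If $a>0$, then $t^{q-1}\geq a$, so the curve is defined for all $l\leq0$. There $t\leq1$ and $t''\geq a^2$, which is incompatible with $0\leq t'\leq1$. Hence $a=0$, that is, $g_k'(t_k)\to0$. The second statement is proved in the same way.
\end{proof}

Let $\Lambda=\Lambda_1$, and let $P_*$ be the first point of $\Gamma$ with $\min\{s,t\}=\Lambda$. Beyond $P_*$, each of the functions $s-\Lambda t$ and $t-\Lambda s$ decreases along $\Gamma$ wherever it is positive. Hence
\begin{equation}\label{sector}
s\leq\Lambda t+|P_*|,\qquad t\leq\Lambda s+|P_*|\qquad\text{on }\Gamma.
\end{equation}

We recall the phase plane description of invariant minimal hypersurfaces; cf.\ \cite{BDG,La}. Let $(r,\theta)$ be polar coordinates in the $(s,t)$-plane, and let $\varphi\in[0,\pi/2]$ be the angle of the tangent to a monotone generating curve. If a dot stands for $r\,d/dl$, then
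$$\dot\theta=\sin(\varphi-\theta),\qquad\dot\varphi=(q-1)\frac{\cos\varphi}{\sin\theta}-(p-1)\frac{\sin\varphi}{\cos\theta}.$$
The function $\Phi=\cos^{p-1}\theta\,\sin^{q-1}\theta\,\cos(\varphi-\theta)$ satisfies
$$\dot\Phi=(n-1)\cos^{p-1}\theta\,\sin^{q-1}\theta\,\sin^2(\varphi-\theta).$$
The only orbit contained in $\{\varphi=\theta\}$ is the equilibrium corresponding to $\C_{p,q}$. By LaSalle's principle, a forward or backward half-orbit on which $\theta$ stays away from $0$ and $\pi/2$ converges to this equilibrium. On a full orbit with this property $\Phi$ is therefore constant, and the orbit is the equilibrium.

\begin{prop}\label{blowdown}
\begin{enumerate}
\item[(a)] If $u\in\mathcal S$ and $R_k\to\infty$, then $u(R_k\,\cdot)$ has a single interface converging to $\C_{p,q}$ in $\re^n\setminus\{0\}$.
\item[(b)] Let $u_k\in\mathcal S$ with $u_k(0)\to-1$. Then $S_k=g_k(0)\to\infty$, and $u_k(S_k\,\cdot)$ has a single interface converging in $\re^n$ to the smooth invariant minimal hypersurface $\Sigma_+$ whose generating curve starts at $(1,0)$. This hypersurface is asymptotic to $\C_{p,q}$.
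\item[(c)] If in (b) we take $R_k/S_k\to\infty$, then $u_k(R_k\,\cdot)$ has a single interface converging to $\C_{p,q}$ in $\re^n\setminus\{0\}$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) By \eqref{sector}, a limit of $\Gamma/R_k$ runs from the origin to infinity inside the sector $1/\Lambda\leq t/s\leq\Lambda$. It gives a full orbit, so it generates $\C_{p,q}$.

It remains to check Definition \ref{single}(b) at points with $|x|$ comparable to $R_k$ and at distance at least $2L$ from $\Gamma$. If $t\geq cR_k$, we use \eqref{phases} with $\tau=t\pm L$. If $t\leq cR_k$, with $c$ small, we use it with $\tau=cR_k+L$.

(b) By the strong maximum principle $u_k\to-1$ locally uniformly, so $S_k\to\infty$. We first look at the tip of the interface. By Lemma \ref{axes}, a subsequence of $g_k-g_k(\Lambda)$ converges locally uniformly on $[\Lambda,\infty)$ to a $1$-Lipschitz function $h$ with $h'\to0$ at infinity. Put $h=0$ on $[0,\Lambda]$.

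Let $w(x_1,t)$ be a limit of $u_k(g_k(\Lambda)e_1+\cdot)$. By \eqref{phases}, $w\to1$ uniformly as $x_1-h(t)\to+\infty$. Also by \eqref{phases}, $w\leq-1+\delta$ when both $t$ and $h(t)-x_1$ are large. Hence $w(-\infty,t)$ is a radial nonincreasing solution in $\re^q$ with limit $-1$, and it is identically $-1$ by Lemma \ref{radial}. It follows that $w\to-1$ uniformly as $x_1-h(t)\to-\infty$.

By Lemma \ref{sliding}, $w$ is a translate of $u_0(x_1)$. Consequently $g_k-S_k\to0$ in $C^1_{loc}([0,\infty))$. Together with Lemma \ref{axes}, this shows that $g_k'\leq\delta$ on $[0,S_k/\Lambda_\delta]$ for every $\delta$ and all large $k$.

Thus a subsequence of $\Gamma_k/S_k$ converges in $C^1$ up to its endpoint $(1,0)$, where the limit is orthogonal to the axis. Definition \ref{single}(b) follows from \eqref{phases} for $t\geq r_0+L$. For smaller $t$ it follows from the convergence to $w$ and the monotonicity in $s$. By Proposition \ref{minimal} the limit hypersurface is smooth and minimal. Near the axis it is given by
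$$\Big(\frac{t^{q-1}g'}{\sqrt{1+g'^2}}\Big)'=\frac{(p-1)t^{q-1}}{g\sqrt{1+g'^2}},\qquad g(0)=1,\quad g'(0)=0.$$
Integration and Gronwall's lemma show that this problem has only one solution. So the limit does not depend on the subsequence. It is asymptotic to $\C_{p,q}$ by \eqref{sector} and the phase plane analysis.

(c) We have just seen that $|P_{*,k}|/S_k\to1$. Hence the proof of (a) applies.
\end{proof}

By \eqref{swap}, the same conclusions hold when $u_k(0)\to1$, with the hypersurface $\Sigma_-$ whose generating curve starts at $(0,1)$.

\begin{proof}[Proof of Theorem \ref{asym}]
Choose $\mu>u(0)$ as above, and let $|x_k|\to\infty$. Suppose first that the distance from $x_k$ to $\{u=\mu\}$ tends to infinity. By Proposition \ref{blowdown}(a), $u(x_k+\cdot)\to\pm1$ in $C^1_{loc}$, and hence $d(x_k)\to\pm\infty$.

If instead this distance is bounded, Lemma \ref{flat} shows that a subsequence of $u(x_k+\cdot)$ converges in $C^1_{loc}$ to a layer. By Proposition \ref{blowdown}(a), its direction is normal to $\C_{p,q}$.

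In both cases the quantity in the theorem tends to zero at $x_k$. The zero set is a graph by monotonicity, and $g_0'=-u_t/u_s$ on it.
\end{proof}

\section{The second variation near an interface}

Let $u_\e$ have a single interface converging to $\Sigma$ in $U$. Let $A_\Sigma$ be the second fundamental form of $\Sigma$, and write
$$Q_\e(\xi)=\int|\nabla\xi|^2-\frac1\e\int_{\re^n}f'(u_\e)\xi^2,\qquad Q_\Sigma(\phi)=\int_\Sigma|\nabla\phi|^2-|A_\Sigma|^2\phi^2.$$
To absorb the errors produced by cut-off functions, we use the potential
$$V_\beta=\frac\beta{\max\{1,\rho\}^2},\qquad\rho=|(x,\lambda)|,\quad0\leq\beta\leq\frac1{16}.$$

\begin{prop}\label{compare}
\begin{enumerate}
\item[(a)] Suppose that $Q_\Sigma$ is negative definite on a $k$-dimensional subspace of $C_c^\infty(\Sigma)$. Then, for small $\e$, $Q_\e$ has index at least $k$ on functions supported in $U\times[0,1]$.
\item[(b)] Let $\mathcal K\subset\overline{\re^{n+1}_+}$ be compact with $\mathcal K\cap\{\lambda=0\}\subset U$. Let $\Sigma'\Subset\Sigma$ be a smooth open set containing $\mathcal K\cap\Sigma$. For small $\e$, the index of $Q_\e(\xi)-\int V_\beta\xi^2$ on functions supported in $\mathcal K$ is at most the number of nonpositive Dirichlet eigenvalues of $-\Delta_\Sigma-|A_\Sigma|^2-V_\beta$ in $\Sigma'$.
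\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: an identity.} Write $v=v_\e$. Let $d$ be the signed distance to $\Sigma$, $N=\nabla d$ and $H=D^2d$. Near $\Sigma$ we have $HN=0$ and $\partial_NH=-H^2$. The function $\psi=N\cdot\nabla_xv$ satisfies the linearized boundary condition, and
$$\Delta\psi=2H_{ik}v_{ik}+\nabla\Delta d\cdot\nabla_xv.$$
For a Lipschitz function $\eta$ with compact support near $\Sigma$, we thus have $Q_\e(\psi\eta)=\int\psi^2|\nabla\eta|^2-\eta^2\psi\Delta\psi$. Since $H$ is symmetric,
$$2\psi H_{ik}v_{ik}=N_jH_{ik}\big(2(v_iv_j)_k-(v_iv_k)_j\big).$$
Integrating by parts in $x$, we obtain
\begin{equation}\label{identity}
Q_\e(\psi\eta)=\int\psi^2|\nabla\eta|^2+\mathcal B(\nabla_xv),
\end{equation}
where $\mathcal B$ is the quadratic form
\begin{multline*}
\mathcal B(X)=2\partial_k(\eta^2N_jH_{ik})X_iX_j-\partial_j(\eta^2N_jH_{ik})X_iX_k\\
-\eta^2(N\cdot X)(\nabla\Delta d\cdot X).
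\end{multline*}
Its coefficients are bounded by $C(\eta^2+|\nabla\eta|^2)$. At $X=N$ its three terms equal $2\eta^2\partial_N\Delta d$, $0$ and $-\eta^2\partial_N\Delta d$. Hence $\mathcal B(N)=-\eta^2|H|^2$.

Given $\phi\in C^\infty_c(\Sigma)$, extend it as a constant in $d$ and $\lambda$, and multiply it by a fixed cut-off function to obtain $\eta$. By \eqref{measures} and \eqref{identity}, $\ell_\e^{-1}Q_\e(\psi\eta)\to Q_\Sigma(\phi)$. This proves (a).

\emph{Step 2: a thin tube.} Over $\overline{\Sigma'}$, the hypersurface $\Sigma_\e$ is the normal graph of a function $h_\e\to0$ in $C^1$. We use coordinates $(y,z,\lambda)$ with $y\in\Sigma'$ and $x=y+(h_\e(y)+z)\nu(y)$. Put
$$r=|(z,\lambda)|,\qquad w=\frac{(\e+\lambda)^2}{(\e+r)^4},\qquad w_0=\frac{4\lambda^2}{\pi^2r^4}.$$
Fix a small $\delta>0$. The constants $c$ and $C$ below do not depend on $\delta$. We choose $r_1\leq\delta$ small, and then $\e$ small, so that the following hold in the tube $\{y\in\Sigma',\ r\leq r_1\}$.
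\begin{itemize}
\item The Euclidean metric agrees with the product metric of $\Sigma'\times\re^2_+$ up to a factor $1+O(\delta)$, and $\mathcal K$ does not meet the part of the boundary of the tube over $\partial\Sigma'$.
\item We have $cw\leq\psi^2\leq Cw$ and $|\nabla_xv-\psi N|\leq\delta\psi$.
\item We have $|\psi^2/w_0-1|\leq\delta$ on $S=\{\e/r_1<r<r_1,\ \lambda>\delta r\}$.
\end{itemize}
The last property follows from Lemma \ref{bounds}(c). For the second we cover $\overline{\Sigma'}$ by finitely many neighbourhoods as in Lemma \ref{bounds}(b). The choice $e=\nu(x_0)$, together with Lemma \ref{bounds}(a), shows that $|\nabla_xv|^2$ is comparable to $w$. The choices $e=c\delta\nu(x_0)\pm\tau_i$, with $\tau_i$ an orthonormal basis of $T_{x_0}\Sigma$, control the direction of $\nabla_xv$.

Computing in polar coordinates, we get for each $y$ and small $\e$
\begin{equation}\label{mass}
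\int_Sw_0\,dz\,d\lambda=(1+O(\delta))\ell_\e,\qquad\int_{r<r_1}\psi^2\,dz\,d\lambda=(1+O(\delta))\ell_\e.
\end{equation}

\emph{Step 3: localization.} Choose $r_2\ll r_1$, independent of $\e$, and functions $\chi_1,\chi_2$ of $r$ with $\chi_1^2+\chi_2^2=1$, $\chi_1=1$ for $r\leq r_2$, and $\chi_1=0$ for $r\geq r_1$ and outside the tube. Taking the cosine and sine of a linear function of $\log r$, we may arrange that
$$J:=|\nabla\chi_1|^2+|\nabla\chi_2|^2\leq\delta r^{-2}\mathbf 1_{\{r_2<r<r_1\}}\quad\text{on }\mathcal K.$$
For $\xi$ supported in $\mathcal K$,
\begin{equation}\label{ims}
Q_\e(\xi)-\int V_\beta\xi^2=\sum_{i=1}^2\Big(Q_\e(\chi_i\xi)-\int(V_\beta+J)\chi_i^2\xi^2\Big).
\end{equation}
For small $\e$ we have $f'(u_\e)\leq-b$ on the support of the trace of $\chi_2\xi$. We use the one-dimensional Hardy inequality
$$\int_0^\infty(\zeta')^2\,d\lambda+\frac{\zeta(0)^2}a\geq\frac14\int_0^\infty\frac{\zeta^2}{(\lambda+a)^2}\,d\lambda,\qquad a=\frac\e b,$$
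which follows from the usual one by extending $\zeta$ linearly to $[-a,0]$. Since $V_\beta+J\leq(\frac18+4\delta)(\lambda+a)^{-2}$, the term $i=2$ in \eqref{ims} is nonnegative.

\emph{Step 4: projection onto $\Sigma$.} Write $\chi_1\xi=\psi\eta$ and define
$$\phi(y)=\frac{\int_Sw_0\,\eta\,dz\,d\lambda}{\int_Sw_0\,dz\,d\lambda},\qquad\mathcal E(y)=\int\psi^2|\nabla_{z,\lambda}\eta|^2\,dz\,d\lambda.$$
The map $\xi\mapsto\phi\in H^1_0(\Sigma')$ is linear. By the Cauchy--Schwarz inequality and \eqref{mass},
\begin{equation}\label{e1}
\int\psi^2|\nabla_y\eta|^2\,dz\,d\lambda\geq(1-C\delta)\ell_\e|\nabla\phi|^2.
\end{equation}

On a disc $\mathbb D$ one has the weighted Poincar\'e inequality \cite{BS}
$$\int_{\mathbb D}|\eta-\bar\eta|^2\leq C\int_{\mathbb D}\operatorname{dist}(\cdot,\partial\mathbb D)^2|\nabla\eta|^2,$$
where $\bar\eta$ is the mean of $\eta$. The map $\zeta=-\e/(z+i(\lambda+\e))$ takes the half-plane conformally onto the disc $\{|\zeta-i/2|<1/2\}$, in which the distance to the boundary is at most $\operatorname{Im}\zeta$. Pulling the inequality back, we find for each $y$ a number $\bar\eta$ such that
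\begin{equation}\label{poincare}
\int\frac{(\eta-\bar\eta)^2}{(\e+r)^4}\,dz\,d\lambda\leq C\int w|\nabla_{z,\lambda}\eta|^2\,dz\,d\lambda\leq C\mathcal E.
\end{equation}
It follows that $\int_{r<r_1}\psi^2(\eta-\bar\eta)^2\leq Cr_1^2\mathcal E$, and hence that $\ell_\e(\phi-\bar\eta)^2\leq Cr_1^2\mathcal E$. Using \eqref{mass} and $r_1\leq\delta$, we deduce
\begin{equation}\label{e2}
\int\psi^2\eta^2\,dz\,d\lambda\leq(1+C\delta)\ell_\e\phi^2+C\delta\mathcal E.
\end{equation}
Moreover, by \eqref{poincare} and because $\ell_\e\to\infty$,
\begin{equation}\label{e3}
\int J\psi^2\eta^2\,dz\,d\lambda\leq C\delta\mathcal E+Cr_2^{-2}\bar\eta^2\leq C\delta\mathcal E+\delta\ell_\e\phi^2.
\end{equation}

By \eqref{identity} and Step 2,
$$Q_\e(\psi\eta)\geq\int\psi^2\big((1-C\delta)|\nabla\eta|^2-(|A_\Sigma|^2+C\delta)\eta^2\big).$$
We insert this, together with \eqref{e1}, \eqref{e2} and \eqref{e3}, into \eqref{ims}. The coefficient of $\mathcal E$ is $1-C\delta>0$, and we are left with
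$$Q_\e(\xi)-\int V_\beta\xi^2\geq\ell_\e\int_{\Sigma'}(1-C\delta)|\nabla\phi|^2-\big(|A_\Sigma|^2+V_\beta+C\delta\big)\phi^2.$$
For small $\delta$, the right-hand side is nonnegative whenever $\phi$ is orthogonal to the eigenfunctions with nonpositive eigenvalue. This proves (b).
\end{proof}

\section{Morse index and instability in dimensions $n\leq7$}

Let $\C\subset\re^n$ be a cone which is a smooth hypersurface away from the origin, and let $M=\C\cap S^{n-1}$. Let $\kappa_1\leq\kappa_2\leq\cdots$ be the eigenvalues of $-\Delta_M-|A_M|^2+(n-3)^2/4$. When $n=2$, the set $M$ is finite and they all equal $1/4$. Put
$$\Omega(\beta)=\frac1\pi\sum_j\sqrt{(\beta-\kappa_j)_+}.$$

\begin{teo}\label{cones}
Let $u$ solve \eqref{eq}. Assume that, for every sequence $R_k\to\infty$, $u(R_k\,\cdot)$ has a single interface converging to $\C$ in $\re^n\setminus\{0\}$. Then $\C$ is minimal and
$$\lim_{R\to\infty}\frac{\ind(u,B_R)}{\log R}=\Omega(0).$$
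If $\kappa_1>0$, then $u$ has finite Morse index.
\end{teo}

\begin{proof}
Minimality follows from Proposition \ref{minimal}. Put $\tau=\log|x|$ and $\phi=|x|^{-(n-3)/2}\varphi$. Then
$$Q_\C(\phi)-\beta\int_\C\frac{\phi^2}{|x|^2}=\int_{\re\times M}\varphi_\tau^2+|\nabla_M\varphi|^2+\Big(\frac{(n-3)^2}4-|A_M|^2-\beta\Big)\varphi^2.$$
On a $\tau$-interval of length $T$, the right-hand side has the Dirichlet eigenvalues
\begin{equation}\label{spectrum}
\kappa_j-\beta+(\pi i/T)^2,\qquad i,j\geq1.
\end{equation}

\emph{Lower bound.} Let $j_0$ be the number of negative $\kappa_j$. For $\beta=0$, at least $T\Omega(0)-j_0$ of the numbers \eqref{spectrum} are negative. By Proposition \ref{compare}(a), for all large $R$,
\begin{equation}\label{annulus}
Q_u\text{ has index at least }T\Omega(0)-j_0\text{ in }\{R<|x|<e^TR\}\times[0,\infty).
\end{equation}
Functions supported over disjoint annuli are $Q_u$-orthogonal. So the lower limit of $\ind(u,B_R)/\log R$ is at least $\Omega(0)-j_0/T$, and $T$ is arbitrary.

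\emph{Upper bound.} Fix a large $T$ and let $\beta=\pi^2/(4T^2)$. Choose functions $\vartheta_j$ of $\log\rho$, for $j\geq0$, with $\sum\vartheta_j^2=1$. We take $\vartheta_0$ supported in $\{\log\rho\leq T^2+T\}$, and $\vartheta_j$ supported in $\{jT^2\leq\log\rho\leq(j+1)T^2+T\}$ for $j\geq1$. Using a cosine and a sine on each overlap, we have $\sum|\nabla\vartheta_j|^2\leq V_\beta$. Hence
\begin{equation}\label{partition}
Q_u(\xi)\geq\sum_{j\geq0}\Big(Q_u(\vartheta_j\xi)-\int V_\beta\,\vartheta_j^2\xi^2\Big).
\end{equation}
The index of a sum of forms is at most the sum of their indices. Each form in \eqref{partition} has finite index, by the compactness of the Sobolev and trace embeddings.

For large $j$ we apply Proposition \ref{compare}(b) at the scale $e^{jT^2}$, with $\Sigma'=\C\cap\{-1<\tau<T^2+T+1\}$. By \eqref{spectrum}, the $j$th form has index at most $(T^2+T+2)\Omega(\beta)$.

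Now let the trace of $\xi$ be supported in $B_R$. For $jT^2\geq\log R>0$ the function $\vartheta_j\xi$ has zero trace, so the $j$th term is nonnegative by Hardy's inequality in $\lambda$. Therefore
$$\ind(u,B_R)\leq C_T+\frac{T^2+T+2}{T^2}\,\Omega(\beta)\log R.$$
We divide by $\log R$, let $R\to\infty$, and then let $T\to\infty$. If $\kappa_1>0$, we choose instead $\beta<\kappa_1$. Then $\Omega(\beta)=0$ and the index is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{index}]
Let $p,q\geq2$. By Proposition \ref{blowdown}(a), Theorem \ref{cones} applies with
$$M=S^{p-1}\Big(\sqrt{\tfrac{p-1}{n-2}}\Big)\times S^{q-1}\Big(\sqrt{\tfrac{q-1}{n-2}}\Big).$$
Here $|A_M|^2=n-2$, which is also the first nonzero eigenvalue of $-\Delta_M$. Thus
$$\kappa_1=\frac{(n-5)^2-8}4,\qquad\kappa_2=\frac{(n-3)^2}4>0.$$
This gives (b) and (c), and also (a) for $p,q\geq2$.

For $n=2$, part (a) holds because stable solutions in the plane are one-dimensional \cite{CSM}. By \eqref{swap}, it remains to consider $q=1$ and $3\leq n\leq7$. We use a test function of the type introduced for radial solutions in \cite{CC}. The function $v_s=|\nabla_{x'}v|$ is Lipschitz and vanishes on $\{s=0\}$. By \eqref{vs},
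$$Q_u(v_s\eta)=\int v_s^2\Big(|\nabla\eta|^2-\frac{n-2}{s^2}\eta^2\Big).$$
Since $n\leq7$, we can choose $a$ with $(n-3)/2<a<\sqrt{n-2}$. Let $\eta$ be $\min\{1,\rho^{-a}\}$, cut off between $\rho=R$ and $\rho=2R$.

As $s\leq\rho$, the region $\{\rho<R\}$ contributes at most a fixed negative number. Monotonicity gives $\int_{B_{2R}}v_s\,dx\leq CR^{n-1}$ for each $\lambda$. So, by \eqref{grad}, the remaining region contributes at most $CR^{n-3-2a}\log R$. This tends to zero, and hence $u$ is unstable.
\end{proof}

\begin{proof}[Proof of Corollary \ref{simons}]
By \cite[Theorem 1.6]{Ci}, an odd saddle solution satisfies $u-u_0((s-t)/\sqrt2)\to0$ as $|x|\to\infty$. So Theorem \ref{cones} applies with $E_\e=\{s>t\}$, and it gives the statements about odd saddle solutions.

Now let $u$ be any solution with the sign of $s-t$. It suffices to prove \eqref{annulus}. Suppose that it fails along $R_k\to\infty$, and let $U=\{1<|x|<e^T\}$.

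Let $x_k/R_k$ stay in a compact subset of $U$, with $(s-t)(x_k)\to+\infty$. A limit $w$ of $u(x_k+\cdot)$ is nonnegative and has finite Morse index. The same is true of a limit $\tilde w$ of translates of $w$ which attains the value $\inf w$. Since $f>0$ in $(0,1)$, evaluating the equation at a minimum point shows that $\tilde w\equiv0$ or $\tilde w\equiv1$. The zero solution has infinite index, because $f'(0)>0$. Hence $w\equiv1$.

The same argument applies on the other side of the cone. Thus $u(R_k\,\cdot)$ has a single interface converging to the Simons cone in $U$. Proposition \ref{compare}(a) now gives \eqref{annulus} for $R=R_k$ and large $k$, a contradiction.
\end{proof}

\section{Stability in dimensions $n\geq8$}

We use the following known facts, for $p,q\geq2$. The cone $\C_{p,q}$ is area minimizing if and only if $n\geq8$ and $\{p,q\}\neq\{2,6\}$ \cite{BDG,La,Sim,Da}. In that case it is strictly minimizing \cite{HS,Lin}. The hypersurfaces $\Sigma_\pm$ are then leaves of the Hardt--Simon foliation, and they approach the cone at the slower of the two radial rates \cite[Theorems 2.1 and 3.2]{HS}. In terms of the Jacobi field $Z=|x\cdot\nu|$, this gives
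\begin{equation}\label{leaf}
c\leq Z\,|x|^{\frac{n-3}2-\sqrt{\kappa_1}}\leq C\quad\text{on }\Sigma_\pm,
\end{equation}
with $c>0$.

\begin{proof}[Proof of Theorem \ref{stable}]
(a) We first show that, for some $\beta_0>0$,
\begin{equation}\label{hardy}
Q_{\Sigma_+}(\phi)\geq\beta_0\int_{\Sigma_+}\frac{\phi^2}{|x|^2}\qquad\text{for all }\phi\in C^\infty_c(\Sigma_+).
\end{equation}
We have $Q_{\Sigma_+}(Z\eta)=\int Z^2|\nabla\eta|^2$. Let $l$ be the arclength of the generating curve, so that $1+l$ is comparable to $|x|$, and let $W=Z^2s^{p-1}t^{q-1}$. By \eqref{leaf}, $W$ is comparable to $l^{q-1}$ for $l\leq1$, and to $l^{1+2\sqrt{\kappa_1}}$ for $l\geq1$.

Since $\kappa_1>0$, the primitive $F$ of $W/(1+l)^2$ which vanishes at $0$ satisfies $F\leq CW/(1+l)$. Therefore
$$\int_0^\infty\frac{W\eta^2}{(1+l)^2}\,dl=-2\int_0^\infty F\eta\,\eta_l\,dl\leq C\int_0^\infty\frac{W|\eta\,\eta_l|}{1+l}\,dl.$$
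The Cauchy--Schwarz inequality and integration over $S^{p-1}\times S^{q-1}$ give \eqref{hardy}.

Suppose that (a) fails. By \eqref{swap}, we may assume that there are unstable saddle solutions $u_k$ with $u_k(0)\to-1$. Choose $T$ so large that $\beta=\pi^2/(4T^2)<\min\{\beta_0,\kappa_1,1/16\}$. We apply the decomposition \eqref{partition} to the rescaled solutions $u_k(S_k\,\cdot)$. For each $k$, some term, say the $j_k$th, takes a negative value.

Suppose that $j_k$ is bounded along a subsequence. By Proposition \ref{blowdown}(b), we may apply Proposition \ref{compare}(b) with $\Sigma=\Sigma_+$. By \eqref{hardy} there are no nonpositive eigenvalues, so the $j_k$th term is nonnegative for large $k$. This is a contradiction.

If $j_k\to\infty$, we argue in the same way at the scale $R_k=S_ke^{j_kT^2}$. We now use Proposition \ref{blowdown}(c), together with \eqref{spectrum} and $\beta<\kappa_1$.

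(b) We claim that one of $\Sigma_\pm$ is unstable. On each of them, the invariant Jacobi field $x\cdot\nu$ is nonzero on the axis. If it vanished somewhere it would have a compact nodal domain, and any larger domain would be unstable.

So, if both were stable, the polar angle would be strictly monotone along both generating curves, and it would converge to the angle of the cone. The dilations of $\Sigma_\pm$ would then foliate the two sides of $\C_{p,q}$. Their unit normals would calibrate the cone, which is not area minimizing. This proves the claim.

The conclusion follows from Propositions \ref{blowdown}(b) and \ref{compare}(a).
\end{proof}

\end{document}
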